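\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}}
\def\zt{\Z[t^{\pm 1}]} \def\zgt{\Z[G][t^{\pm 1}]}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The vanishing theorem for twisted Alexander polynomials]{A simpler proof of the vanishing theorem for twisted Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi proved that every nonfibered class of a 3--manifold has a vanishing twisted Alexander polynomial. The known proofs pass from the geometric pieces to the whole manifold by means of finite covers of the pieces with prescribed behavior on the boundary. We give a proof that needs no theorem on the existence of such covers. A short intersection argument in an infinite cyclic cover takes their place. Subgroup separability of the pieces remains an input, as in the earlier proofs.
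\end{abstract}
\maketitle

\section{Introduction and main result}

Let $N$ be a compact, connected, orientable 3--manifold whose boundary is empty or a union of tori, and let $\phi\in H^1(N;\Z)=\operatorname{Hom}(\pi_1(N),\Z)$ be nonzero. Following \cite{FV13} we call $(N,\phi)$ a \emph{3--manifold pair}. The class $\phi$ is \emph{fibered} if it is induced by a fibration $N\to S^1$. Each epimorphism $\alpha$ from $\pi_1(N)$ to a finite group determines a twisted Alexander polynomial $\Delta^\alpha_{N,\phi}\in\zt$, see Section~\ref{sec:def}. Our purpose is to simplify the proof of the main theorem of \cite{FV13}.

\begin{theorem}\label{thm:main}\textbf{\emph{(Friedl--Vidussi)}}
For every 3--manifold pair $(N,\phi)$ with $\phi$ nonfibered there are a finite group $G$ and an epimorphism $\alpha\colon\pi_1(N)\to G$ with
\[ \Delta^\alpha_{N,\phi}=0.\]
\end{theorem}

A subgroup $C$ of a group $\pi$ is \emph{separable} if each $g\in\pi\setminus C$ lies outside the image of $C$ in some finite quotient of $\pi$. The group is \emph{LERF} if all its finitely generated subgroups are separable. When $\pi_1(N)$ is LERF, Theorem~\ref{thm:main} goes back to \cite{FV08}. Hughes and Kielak \cite{HK22} extended this case to all finitely presented LERF groups. However, 3--manifold groups need not be LERF \cite{BKS87}. We know of two ways around this.
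\begin{enumerate}
\item In \cite{FV13} a nonfibered JSJ piece is located by a theorem of Eisenbud and Neumann \cite{EN85}. A finite quotient of its group is then carried over to $N$ by Wilton and Zalesskii's work on the efficiency of the JSJ decomposition \cite[Theorem~3.2]{WZ10}. This rests on Hamilton's construction of covers of hyperbolic and Seifert fibered manifolds with prescribed boundary behavior \cite[Lemmas~5~and~6]{Ha01}. Two cases are treated separately: reducible manifolds, by \cite[Lemma~7.1]{FV11}, and classes that vanish on a JSJ torus, by \cite[Theorem~5.2]{FV08}, which uses a theorem of Long and Niblo \cite{LN91}.
\item One can combine \cite[Theorem~4.2]{FV08} with the theorem of Przytycki and Wise \cite{PW14} that embedded incompressible surfaces carry separable subgroups. The deduction is quick, but that theorem requires more than (1) does. Its proof uses Wise's omnipotence theorem for cusps, separability of double cosets, a combination theorem for relatively quasiconvex subgroups, and a separate treatment of graph manifolds.
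\end{enumerate}

We use none of the results listed in (1) and (2). We keep only the foundations that the two approaches share, namely geometrization, Stallings' fibering theorem, and the next two theorems. The book \cite{AFW15} discusses all four.

\begin{theorem}\label{thm:rf}\textbf{\emph{(Hempel \cite{He87}, with geometrization)}}
The fundamental group of a compact 3--manifold is residually finite.
\end{theorem}

\begin{theorem}\label{thm:lerf}\textbf{\emph{(Scott \cite{Sc78}; Agol \cite{Ag13}, Wise \cite{Wi21})}}
Let $P$ be a compact 3--manifold which is Seifert fibered, or whose interior has a complete hyperbolic metric of finite volume. Then $\pi_1(P)$ is LERF.
\end{theorem}

Here is the idea. Assume that no twisted Alexander polynomial of $(N,\phi)$ vanishes. To pass this property to the pieces, we need finite covers of $N$ that unwrap the JSJ tori by a multiple of any given integer. Theorem~\ref{thm:rf} offers no such control, but \emph{the nonvanishing assumption itself supplies it}. Under this assumption each JSJ torus lifts to a nonseparating annulus in a finite cover of the infinite cyclic cover of $N$. If the core of the annulus were rationally null-homologous, we could cap the annulus off at both ends, and the resulting 2--cycle would force a twisted Alexander polynomial to vanish. So the core survives in homology, and the homology provides the covers we want. The cases that were treated separately in (1) all follow from one lemma about trees.

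\begin{remark}
\begin{enumerate}
\item The simplification lies in the passage from Theorem~\ref{thm:lerf} to arbitrary 3--manifolds, which is the step carried out in \cite{FV13}. We do not remove the dependence on the work of Agol and Wise. For hyperbolic $N$ our argument is a variant of the known one.
\item Proposition~\ref{prop:lerf} is known, see \cite[Theorem~4.2]{FV08} and \cite[Theorem~A]{HK22}. Lemma~\ref{lem:tree} develops the counting argument of those papers. Separability was used in a similar way by Lubotzky \cite{Lu96} and Button \cite{Bu10}. The capping in Lemma~\ref{lem:core} is a hands-on form of Milnor duality \cite{Mi68}, in the spirit of the tubing construction of Freedman and Freedman \cite{FF98}. The Mayer--Vietoris estimate near the end is as in \cite{FV08,FV13}. The covers in Proposition~\ref{prop:torus} are known to exist by \cite{Ha01}. What we believe to be new is their derivation from the nonvanishing assumption.
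\end{enumerate}
\end{remark}

\subsection*{Convention} For a space or group $X$ we write $b_1(X)=\dim_\Q H_1(X;\Q)$, which may be infinite. For an abelian group $C$ we write $mC$ for the subgroup of $m$-th powers. Actions on graphs are without inversions.

\section{Twisted Alexander polynomials and Betti numbers}\label{sec:def}

Let $\pi$ be a group and $\phi\colon\pi\to\Z$ a nonzero homomorphism. Throughout we put $K=\Ker\phi$. For a homomorphism $\alpha\colon\pi\to G$ to a finite group we put
\[ K_\alpha=K\cap\Ker\alpha .\]
The map $\alpha\times\phi$ identifies $\pi/K_\alpha$ with a finite index subgroup of $G\times\Z$.

We call $\phi$ \emph{thin} if $b_1(K_\alpha)<\infty$ for every such $\alpha$. By transfer, $b_1$ does not decrease on passing to a subgroup of finite index. Hence a thin $\phi$ satisfies $b_1(K\cap U)<\infty$ for all finite index subgroups $U\subset\pi$, normal or not.

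Now let $(N,\phi)$ be a 3--manifold pair and $\pi=\pi_1(N)$. Through $\alpha\times\phi$ the group $\pi$ acts on $\Z[G\times\Z]=\zgt$. The \emph{twisted Alexander polynomial} $\Delta^\alpha_{N,\phi}$ is the order of the finitely generated $\zt$--module $H_1(N;\zgt)$.

\begin{lemma}\label{lem:betti}
We have $\Delta^\alpha_{N,\phi}\neq0$ if and only if $b_1(K_\alpha)<\infty$.
\end{lemma}

\begin{proof}
A finitely generated $\zt$--module has nonzero order exactly when it is torsion, that is, when its tensor product with $\Q$ has finite dimension over $\Q$. The module $H_1(N;\zgt)$ is the first homology of the $(G\times\Z)$--cover of $N$ defined by $\alpha\times\phi$. This cover has finitely many components, each with fundamental group $K_\alpha$.
\end{proof}

Thus Theorem~\ref{thm:main} says that thin classes are fibered.

\section{Thin classes and actions on trees}\label{sec:trees}

We will apply the following lemma three times: to an HNN splitting dual to $\phi$, to a torus, and to a sphere.

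\begin{lemma}\label{lem:tree}
Let $\phi\colon\pi\to\Z$ be thin, and let $\pi$ act on a tree $\mathcal T$ with one orbit of edges. Let $C$ be the stabilizer of an edge and $B_1,B_2$ the stabilizers of its endpoints. Suppose that $\alpha\colon\pi\to G$ is a homomorphism to a finite group with $\alpha(C)\neq\alpha(B_i)$ for $i=1,2$. Then no edge separates the graph $\Gamma=K_\alpha\backslash\mathcal T$, and $\phi(C)\neq0$.
\end{lemma}

\begin{proof}
The group $\pi/K_\alpha\subset G\times\Z$ acts on $\Gamma$, transitively on edges. The image $e$ of the given edge has stabilizer $CK_\alpha$ in $\pi$. Choose $g_i\in B_i$ with $\alpha(g_i)\notin\alpha(C)$. Then $g_i$ fixes the $i$-th endpoint of $e$ and moves $e$.

Suppose that $\Gamma$ is a tree. The fixed subtrees of $g_1$ and $g_2$ lie on opposite sides of $e$, so $g=g_1g_2$ translates along an axis \cite[I.6.4--I.6.5]{Se80}. In particular $g$ has infinite order in $G\times\Z$. Hence $\phi(g)\neq0$, and so $\phi(g_i)\neq0$ for some $i$. The elements
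\[ g^{|G|\phi(g_i)}\qquad\text{and}\qquad g_i^{|G|\phi(g)} \]
have the same image in $G\times\Z$. This is absurd, since the second fixes a vertex of $\Gamma$ and the first does not.

So $\Gamma$ contains an embedded cycle. By transitivity every edge lies on one, and thus no edge separates. Since $K_\alpha$ surjects onto $\pi_1(\Gamma)$, we have $b_1(\Gamma)<\infty$, so $\Gamma$ has only finitely many embedded cycles. Therefore $\Gamma$ is finite. This means that $CK_\alpha$ has finite index in $\pi$, which forces $\phi(C)\neq0$.
\end{proof}

\begin{proposition}\label{prop:lerf}
If $\pi$ is finitely presented and LERF and $\phi\colon\pi\to\Z$ is thin, then $K$ is finitely generated.
\end{proposition}

\begin{proof}
We may assume that $\phi$ is onto. We first recall the splitting of Bieri and Strebel \cite{BS78}. Take a finite presentation with generators $t,a_1,\dots,a_r$, where $\phi(t)=1$ and $\phi(a_i)=0$. After conjugation by powers of $t$, the relators are words in the elements $t^ja_it^{-j}$ with $0\leq j\leq n$, for some $n\geq1$. Let $B\subset K$ be generated by these elements, and let $C$ be generated by those with $j<n$. The relators hold in the HNN extension of $B$ along the isomorphism $C\to tCt^{-1}$, so this extension is $\pi$. Its Bass--Serre tree has an edge with stabilizer $C$ whose endpoints have stabilizers $B_1=B$ and $B_2=t^{-1}Bt$.

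Suppose that $C\neq B_i$ for some $i$. As $C$ is separable, $|\alpha(C)|<|\alpha(B_i)|$ for some homomorphism $\alpha$ to a finite group. This then holds for both $i$, because $B_1$ and $B_2$ are conjugate. Lemma~\ref{lem:tree} gives $\phi(C)\neq0$, which is false. Hence $B=C=t^{-1}Bt$. So $B$ is normal in $\pi$, and $K=B$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the intersection argument.

\begin{lemma}\label{lem:core}
Let $Y$ be a connected infinite cyclic cover of an oriented 3--manifold, with deck group $\langle\tau\rangle$, and assume that $b_1(Y)<\infty$. Let $R=S^1\times\R$ be a nonseparating, properly embedded annulus in the interior of $Y$ on which $\tau$ acts by $(x,s)\mapsto(x,s+1)$. Then $\lambda=S^1\times\{0\}$ is nonzero in $H_1(Y;\Q)$.
\end{lemma}

\begin{proof}
The intersection pairing $H_2(Y;\Q)\times H_1(Y;\Q)\to\Q$ is zero. Indeed, $H_1(Y;\Q)$ is spanned by finitely many loops, hence also by their images under $\tau^k$, and for large $k$ these miss any given 2--cycle.

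Suppose that $\lambda=\partial z$ for a rational 2--chain $z$. With $S^1\times[-n,n]$ suitably oriented,
\[ c_n=S^1\times[-n,n]-\tau^nz+\tau^{-n}z \]
is a 2--cycle. Since $R$ does not separate, some loop $\gamma$ meets it transversely in a single point. For large $n$ this point lies in $S^1\times(-n,n)$, and $\gamma$ misses $\tau^{\pm n}z$. Then $c_n\cdot\gamma=\pm1$, a contradiction.
\end{proof}

The next proposition replaces the results of Hamilton, Wilton--Zalesskii and Long--Niblo.

\begin{proposition}\label{prop:torus}
Let $(N,\phi)$ be a 3--manifold pair with $\phi$ thin, and write $\pi=\pi_1(N)$. Let $T$ be an incompressible torus in the interior of $N$ such that each component of $N\setminus T$ has nonabelian fundamental group, and put $C=\pi_1(T)$. Then $\phi(C)\neq0$, and for every $m\geq1$ there is a finite index normal subgroup $V\subset\pi$ with
\[ V\cap C\subset mC. \]
\end{proposition}

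\begin{proof}
Consider the Bass--Serre tree of the splitting of $\pi$ along $T$. By Theorem~\ref{thm:rf} there is a homomorphism $\alpha$ to a finite group under which the vertex stabilizers have nonabelian images. As $\alpha(C)$ is abelian, Lemma~\ref{lem:tree} applies. Thus $\phi(C)\neq0$. Moreover, let $Y$ be the cover of $N$ with fundamental group $K_\alpha$. The graph $\Gamma$ of Lemma~\ref{lem:tree} is dual to the preimage of $T$ in $Y$, so no component of this preimage separates $Y$.

Choose a basis $\lambda,\tau$ of $C\cap\Ker\alpha\cong\Z^2$ with $\phi(\lambda)=0$ and $\phi(\tau)\neq0$. The subgroup $W=K_\alpha\rtimes\langle\tau\rangle$ has finite index in $\pi$, so $Y$ is an infinite cyclic cover of the compact manifold $Y/\langle\tau\rangle$. The component of the preimage of $T$ through the base point is the annulus $\R^2/\langle\lambda\rangle$, on which $\tau$ acts by translation. By Lemma~\ref{lem:core}, the class of $\lambda$ in $H_1(Y;\Q)$ is nonzero.

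Put $b=b_1(Y)$ and
\[ L=H_1(Y;\Z)\big/(\tau-1)^bH_1(Y;\Z). \]
Since $H_1(Y;\Z)$ is finitely generated over $\Z[\tau^{\pm1}]$, the abelian group $L$ is finitely generated. The $b$--dimensional vector space $H_1(Y;\Q)$ is the direct sum of the kernel and the image of $(\tau-1)^b$, and $\lambda$ is a nonzero element of the kernel. So $\lambda$ has infinite order in $L$, and some homomorphism $L\to\Z$ takes $\lambda$ to an integer $d\geq1$. In particular $k\lambda\in dmL$ only if $m$ divides $k$.

Let $V_0$ be the preimage of $dmL\rtimes\langle\tau^m\rangle$ under the natural map $W\to L\rtimes\langle\tau\rangle$. It has finite index in $\pi$. As $W\subset\Ker\alpha$, each element of $V_0\cap C$ has the form $\lambda^k\tau^l$, and by construction $m$ divides both $k$ and $l$. We take $V$ to be the intersection of the conjugates of $V_0$ in $\pi$.
\end{proof}

We use geometrization and Stallings' theorem in the following forms, for a 3--manifold pair $(N,\phi)$. See \cite[Chapter~1]{AFW15} for (A) and (B), and \cite{St62} for (C).
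\begin{enumerate}
\item[(A)] If $N$ is reducible and is not $S^1\times S^2$, then $\pi_1(N)$ is a free product of two nontrivial groups.
\item[(B)] If $N$ is irreducible, then it contains disjoint incompressible tori $T_1,\dots,T_s$, $s\geq0$, such that the components of the complement of their open tubular neighborhoods, called the \emph{pieces}, are Seifert fibered or hyperbolic of finite volume. Take $s$ minimal. If $s\geq1$ and $N$ is not a torus bundle, then no piece is $T^2\times I$, and so every piece has nonabelian fundamental group.
\item[(C)] If $N$ is irreducible and $\Ker\phi$ is finitely generated, then $\phi$ is fibered. (For nonprimitive $\phi$, compose the fibration of the primitive class with a finite covering $S^1\to S^1$.)
\end{enumerate}

By Lemma~\ref{lem:betti}, the following is a restatement of Theorem~\ref{thm:main}.

\begin{theorem}
If $(N,\phi)$ is a 3--manifold pair and $\phi$ is thin, then $\phi$ is fibered.
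\end{theorem}

\begin{proof}
Write $\pi=\pi_1(N)$. Suppose that $\pi=B_1*B_2$ with both factors nontrivial. By Theorem~\ref{thm:rf} both factors have nontrivial image in some finite quotient of $\pi$. Lemma~\ref{lem:tree} then gives $\phi(C)\neq0$ for the trivial group $C$, which is absurd. Every nonzero class of $S^1\times S^2$ is fibered, so by (A) we may assume that $N$ is irreducible. By (C) it remains to show that $K$ is finitely generated.

If $N$ is a torus bundle, this holds because $\pi$ is polycyclic. If $s=0$ in (B), it follows from Theorem~\ref{thm:lerf} and Proposition~\ref{prop:lerf}. In the remaining case the groups of the pieces are nonabelian and inject into $\pi$, so Proposition~\ref{prop:torus} applies to every $T_j$. In particular $\phi$ is nonzero on every $T_j$, and hence on every piece. For a finite index subgroup $U\subset\pi$, let $Y_U$ be the cover of $N$ with fundamental group $K\cap U$. It is an infinite cyclic cover of a finite cover of $N$, defined by a class that is nonzero on each torus lying over a $T_j$. Therefore
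\begin{equation}\label{eq:annuli}
\text{the preimage of $T_1\cup\dots\cup T_s$ in $Y_U$ is a finite union of annuli.}
\end{equation}

We claim that the restriction of $\phi$ to each piece $P$ is thin. Let $\beta\colon\pi_1(P)\to Q$ be a homomorphism to a finite group, and put $m=|Q|$. Intersecting the subgroups that Proposition~\ref{prop:torus} provides for $T_1,\dots,T_s$, we obtain a finite index normal subgroup $V\subset\pi$ with $V\cap C\subset mC$ for every conjugate $C$ of every $\pi_1(T_j)$. Let $N'$ be the corresponding cover of $N$, and let $P'\subset N'$ be the component of the preimage of $P$ with $\pi_1(P')=V\cap\pi_1(P)$.

As $\beta$ kills $m$-th powers, the principal $Q$--bundle that it defines over $P'$ is trivial over each torus along which $P'$ meets the rest of $N'$. We extend it over the rest of $N'$ by the trivial bundle. The monodromy of the extended bundle is a homomorphism $V\to Q$ that agrees with $\beta$ on $\pi_1(P')$. Its kernel $U$ has finite index in $\pi$ and satisfies
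\[ U\cap\pi_1(P)\subset\Ker\beta. \]

Let $Z\subset Y_U$ be the component of the preimage of $P$ with $\pi_1(Z)=K\cap U\cap\pi_1(P)$. By \eqref{eq:annuli}, its frontier $F$ in $Y_U$ is a finite union of annuli. The exact sequence
\[ H_1(F;\Q)\to H_1(Z;\Q)\oplus H_1(\overline{Y_U\setminus Z};\Q)\to H_1(Y_U;\Q) \]
gives $b_1(Z)\leq b_1(F)+b_1(Y_U)<\infty$. Since $\pi_1(Z)$ has finite index in $K\cap\Ker\beta$, we get $b_1(K\cap\Ker\beta)<\infty$. This proves the claim.

By Theorem~\ref{thm:lerf} and Proposition~\ref{prop:lerf}, the group $K\cap\pi_1(P)$ is finitely generated for every piece $P$. By \eqref{eq:annuli} with $U=\pi$, the cover $Y_\pi$ is obtained by gluing finitely many manifolds with these fundamental groups along finitely many annuli. By van Kampen's theorem, $K=\pi_1(Y_\pi)$ is finitely generated.
\end{proof}

\begin{thebibliography}{AFW15}

\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

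\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3--manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[BS78]{BS78} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. 53 (1978), 258--278.

\bibitem[BKS87]{BKS87} R. Burns, A. Karrass and D. Solitar, \emph{A note on groups with separable finitely generated subgroups}, Bull. Austral. Math. Soc. 36 (1987), 153--160.

\bibitem[Bu10]{Bu10} J. O. Button, \emph{Largeness of LERF and 1--relator groups}, Groups Geom. Dyn. 4 (2010), 709--738.

\bibitem[EN85]{EN85} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton University Press, 1985.

\bibitem[FF98]{FF98} B. Freedman and M. Freedman, \emph{Kneser--Haken finiteness for bounded 3--manifolds, locally free groups, and cyclic covers}, Topology 37 (1998), 133--147.

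\bibitem[FV08]{FV08} S. Friedl and S. Vidussi, \emph{Symplectic $S^1\times N^3$, subgroup separability, and vanishing Thurston norm}, J. Amer. Math. Soc. 21 (2008), 597--610.

\bibitem[FV11]{FV11} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials detect fibered 3--manifolds}, Ann. of Math. 173 (2011), 1587--1643.

\bibitem[FV13]{FV13} S. Friedl and S. Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4--manifolds}, J. Eur. Math. Soc. 15 (2013), 2027--2041.

\bibitem[Ha01]{Ha01} E. Hamilton, \emph{Abelian subgroup separability of Haken 3--manifolds and closed hyperbolic $n$--orbifolds}, Proc. London Math. Soc. 83 (2001), 626--646.

\bibitem[He87]{He87} J. Hempel, \emph{Residual finiteness for 3--manifolds}, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton University Press, 1987, 379--396.

\bibitem[HK22]{HK22} S. Hughes and D. Kielak, \emph{Profinite rigidity of fibring}, arXiv:2206.11347.

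\bibitem[LN91]{LN91} D. Long and G. Niblo, \emph{Subgroup separability and 3--manifold groups}, Math. Z. 207 (1991), 209--215.

\bibitem[Lu96]{Lu96} A. Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996), 71--82.

\bibitem[Mi68]{Mi68} J. Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[PW14]{PW14} P. Przytycki and D. Wise, \emph{Separability of embedded surfaces in 3--manifolds}, Compos. Math. 150 (2014), 1623--1630.

\bibitem[Sc78]{Sc78} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565; correction, ibid. 32 (1985), 217--220.

\bibitem[Se80]{Se80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[St62]{St62} J. Stallings, \emph{On fibering certain 3--manifolds}, in: Topology of 3--manifolds and related topics, Prentice-Hall, 1962, 95--100.

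\bibitem[WZ10]{WZ10} H. Wilton and P. Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010), 29--45.

\bibitem[Wi21]{Wi21} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
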